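\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{{\bf R}}
\def\CP{{\bf CP}}
\def\St{{\rm St}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\title{Betti Numbers of Hamiltonian Circle Manifolds\\ and a Question of Tolman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tolman asked whether the even Betti numbers of a closed Hamiltonian
$S^1$-manifold with isolated fixed points form a unimodal sequence. We
obtain partial answers valid in every dimension $2n$. We show that
$b_2\le 2b_{2m}-1$ for all $0<m<n$, with similar bounds for sums of
consecutive Betti numbers, and that $b_2\le b_{2m}$ if the cohomology is
generated in degree two. In dimensions 12 and 14, the first open cases,
unimodality holds up to a factor of three. The question itself is not
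settled here.
\end{abstract}

\section{Introduction}

A closed symplectic manifold with a Hamiltonian circle action whose fixed
points are isolated resembles in many ways a projective manifold with a
cell decomposition. One would like to know how much of the Lefschetz
theory of projective manifolds survives in this setting.

Throughout the paper $(M,\omega)$ is a connected manifold of this kind, of
real dimension $2n$. Its odd Betti numbers vanish, and we put
$h_j=b_{2j}(M)$. Up to sign these numbers are the coefficients of the
$\chi_y$-genus of $M$. In 2005 Karshon asked whether $M$ satisfies the hard
Lefschetz theorem, and Tolman asked whether at least
$$
h_0\le h_1\le\dots\le h_{[n/2]}
$$
(cf. \cite[Problems 4.2 and 4.3]{BIRS}).

The answer to Tolman's question is positive for semifree actions
(cf. \cite{TW}) and for actions with index-increasing moment map
(cf. \cite{ChoIndex}). With no hypothesis on the action it was obtained by
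Cho and Kim in dimension 8 (cf. \cite{CK}) and recently by Cho in dimension
10 (cf. \cite{Cho}). In higher dimensions there are restrictions coming from
the signature (cf. \cite{LR}), and Cho's inequalities
\begin{equation}
h_0+\dots+h_a\ \le\ h_{d+2}+h_{d+4}+\dots
\qquad {\rm for}\quad a,d\ge0,\quad 2a+\max(1,2d)<n
\label{cho}
\end{equation}
(cf. \cite{Cho}). The right hand side of (\ref{cho}) always contains a
Betti number close to the middle dimension. So for $n\ge 7$ these
inequalities do not prevent $h_1$ from being arbitrarily large while
$h_2=1$.

The purpose of this paper is to compare the Betti numbers of low degree
directly with those of any given larger degree. The main result is the
inequality
$$
h_{k+1}+\dots+h_{k+j}\ \ge\ {j\over j+1}\,(h_0+\dots+h_j),
\eqno(*)
$$
which holds for $j\ge1$, $k\ge 0$ and $2j+k<n$, with no further hypothesis
on $M$. For $\CP^n$ it is an equality. It falls short of a full answer to
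Tolman's question: for $j=1$ it gives $h_m\ge (h_1+1)/2$ where one would
like $h_m\ge h_1$.

We start in Section 2 by recalling how equivariant cohomology turns the
algebra of functions on the fixed point set into a filtered algebra. In
Section 3 we discuss a lower bound for the dimension of a product of two
spaces of functions. This is the linear analog of Kneser's addition
theorem, due to Mirandola and Z\'emor \cite{MZ} and to Beck and Lecouvey
\cite{BL}. The idea of using products of subspaces to bound a Hilbert
function is found in Stanley's work on Cohen-Macaulay domains
(cf. \cite{St2}). Our algebra is far from being a domain, and the bound has
an error term governed by a certain partition of the fixed point set.

In Section 4 we control this partition by means of the moment map and
prove $(*)$. In Section 5 we relate the error term to the cohomology ring.
This yields $h_1\le h_m$, and all of Stanley's inequalities, when the ring
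is generated in degree two. Finally, in Section 6 we consider dimensions 12
and 14.

\section{A short review of equivariant cohomology}

All cohomology is taken with real coefficients. Let $S$ be the set of fixed
points and let $\mu$ be the moment map. It is a Morse function with critical
set $S$, and its index at $p\in S$ is an even number $2\lambda(p)$. We denote
by $e_p$ the product of the weights at $p$. The sign of $\mu$ is chosen so
that $\lambda(p)$ is the number of negative weights. Thus $e_p$ has sign
$(-1)^{\lambda(p)}$.

We view $\RR^S$ as an algebra under pointwise multiplication. For subspaces
$U,V\subset\RR^S$ we denote by $UV$ the span of all products $fg$ with
$f\in U$ and $g\in V$.

Let $u$ be the standard generator of $H^2_{S^1}(pt)$. A class in
$H^{2j}_{S^1}(M)$ restricts at each $p\in S$ to $f(p)u^j$ for some
$f\in\RR^S$. We denote by $F_j\subset\RR^S$ the space of all functions
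obtained in this way, and put $F_{-1}=0$. The following standard facts are
all that we shall need from symplectic geometry.

\begin{prop}
{\rm
(a) The number of fixed points with $\lambda(p)=j$ is $h_j$.

(b) One has $F_0=\RR\cdot1$, $\mu|_S\in F_1$, $F_{j-1}\subset F_j$ and
$F_iF_j\subset F_{i+j}$. The graded algebra $\oplus_j F_j/F_{j-1}$ is
isomorphic to $\oplus_j H^{2j}(M)$. In particular
$\dim F_j=h_0+\dots+h_j$.

(c) Let $f\in F_j$ be non-zero and let $p$ be a point of its support. If
$\mu(p)$ is the smallest value of $\mu$ on the support, then
$\lambda(p)\le j$. If it is the largest one, then $\lambda(p)\ge n-j$.

(d) $F_{n-1}$ is the hyperplane given by $\sum_{p\in S}f(p)/e_p=0$.
}
\label{review}
\end{prop}

{\em Proof.} Part (a) holds because all Morse indices are even.

By the theorems of Kirwan \cite{Kirwan}, $H^*_{S^1}(M)$ is a free
$\RR[u]$-module, its quotient by $u$ is $H^*(M)$, and it injects into
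$H^*_{S^1}(S)$. The inclusion $F_{j-1}\subset F_j$ is multiplication by $u$,
and $\mu|_S$ comes from the equivariant symplectic class (cf. \cite{AB}).
This gives (b).

Kirwan's injectivity also holds for the sublevel sets of $\mu$
(cf. \cite{Kirwan}, or \cite[Section 2]{Cho}). So a class which vanishes at
all fixed points below the level $\mu(p)$ vanishes on
$\{\mu\le\mu(p)-\varepsilon\}$ for small $\varepsilon>0$. By the Thom
isomorphism its restriction to $p$ is divisible by the Euler class of the
negative normal space, which is a non-zero multiple of $u^{\lambda(p)}$. If
this restriction is $f(p)u^j\ne0$, then $\lambda(p)\le j$. The same argument
for $-\mu$ finishes the proof of (c).

By the localization formula \cite{AB,BV}, the space $F_{n-1}$ lies in the
hyperplane of part (d). By (a) and (b) it has codimension $h_n=1$ in $\RR^S$.
\hfill$\square$

\section{Products of spaces of functions}

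In this section $S$ is any finite set. All subalgebras of $\RR^S$ are assumed
to contain $1$. By Lagrange interpolation, a subalgebra consists of all
functions which are constant on the blocks of some partition of $S$. In
particular there are only finitely many subalgebras. To a subspace
$W\subset\RR^S$ we associate the subalgebra
$$
\St(W)=\{g\in\RR^S\ |\ gW\subset W\}.
$$

\begin{prop}
{\rm (\cite{MZ}, \cite{BL})
Let $U,V\subset\RR^S$ be subspaces containing $1$. Then
$$
\dim UV\ \ge\ \dim U+\dim V-\dim\St(UV).
$$
}
\label{kneser}
\end{prop}

For the reader's convenience we reproduce the argument. It rests on the
following lemma.

\begin{lem}
{\rm
Under the same assumptions there exist a subalgebra $A$ and a subspace $T$
such that $AT\subset T$, $U\subset T\subset UV$ and
$$
\dim T+\dim A\ \ge\ \dim U+\dim V.
$$
}
\label{transform}
\end{lem}

{\em Proof of the lemma.} We use induction on $\dim V$. For a nowhere
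vanishing function $g\in U$ put
$$
U'=U+gV,\qquad V'=V\cap g^{-1}U.
$$
Both spaces contain $1$, and $U'V'\subset UV+(gV)(g^{-1}U)=UV$. Since
$gV'=gV\cap U$, we have $\dim U'+\dim V'=\dim U+\dim V$. So if $V'\ne V$ for
some $g$, it suffices to apply the induction assumption to $U'$ and $V'$.

Otherwise $gV\subset U$ for all nowhere vanishing $g\in U$. These functions
form a non-empty open subset of $U$, so they span $U$, and $VU\subset U$. We
then take $T=U$, and let $A$ be the algebra generated by $V$.
\hfill$\square$

\medskip
{\em Proof of Proposition \ref{kneser}.} Let $v\in V$ be nowhere vanishing.
Apply the lemma to $U$ and $v^{-1}V$ and multiply the resulting subspace by
$v$. We obtain a subalgebra $A_v$ and an $A_v$-stable subspace $T_v$ with
$$
vU\subset T_v\subset UV,\qquad \dim T_v+\dim A_v\ge\dim U+\dim V.
$$
There are finitely many subalgebras, and a non-empty open subset of $V$ is
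not covered by finitely many proper subspaces. Hence there is a subalgebra
$A$ such that the functions $v$ with $A_v=A$ span $V$. The sum of the
corresponding spaces $T_v$ is $UV$, so $A\subset\St(UV)$. For any such $v$,
$$
\dim UV+\dim\St(UV)\ \ge\ \dim T_v+\dim A\ \ge\ \dim U+\dim V.
$$
\hfill$\square$

\medskip
We shall apply this result one block at a time. A function on a subset of $S$
is identified with its extension by zero.

\begin{prop}
{\rm
Let $U,V\subset\RR^S$ be subspaces containing $1$ and let $W=UV$. Let
$S_1,\dots,S_r$ be the blocks of the partition which corresponds to $\St(W)$,
and let $U_i$ and $W_i$ be the images of $U$ and $W$ under restriction to
$S_i$. Then $W=\oplus_iW_i$ and
$$
\dim W-\dim V\ \ge\ \sum_{i=1}^r(\dim U_i-1).
$$
}
\label{blocks}
\end{prop}

{\em Proof.} The characteristic function of each block lies in $\St(W)$,
which gives the direct sum decomposition. We have $W_i=U_iV_i$, where $V_i$ is
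the restriction of $V$ to $S_i$. A function on $S_i$ which preserves $W_i$
also preserves $W$, so it is constant on $S_i$. Therefore Proposition
\ref{kneser}, applied on $S_i$, gives
$$
\dim W_i\ge\dim U_i+\dim V_i-1.
$$
It remains to add these inequalities and to use $\sum_i\dim V_i\ge\dim V$.
\hfill$\square$

\section{Inequalities between Betti numbers}

The goal of this section is to prove $(*)$. We return to the notation of
Section 2.

\begin{theo}
{\rm
Let $j\ge1$, $k\ge0$ and $2j+k<n$. Then
$$
h_{k+1}+\dots+h_{k+j}\ \ge\ {j\over j+1}\,(h_0+\dots+h_j).
$$
}
\label{main}
\end{theo}

{\em Proof.} Apply Proposition \ref{blocks} to $U=F_j$ and $V=F_k$. Since
$W=F_jF_k\subset F_{j+k}$, we get
\begin{equation}
h_{k+1}+\dots+h_{k+j}=\dim F_{j+k}-\dim F_k\ \ge\ \sum_{i=1}^r(\dim U_i-1).
\label{gain}
\end{equation}
Every term on the right is non-negative, because $1\in U$. We call a block
$S_i$ {\em short} if $\mu$ takes at most $j$ values on it, and {\em long}
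otherwise.

We first claim that $\lambda(p)>j$ for every point $p$ of a short block
$S_i$. Let $L$ be the set of $q\in S_i$ with $\mu(q)=\mu(p)$. On $S_i$ the
characteristic function of $L$ is a polynomial in $\mu$ of degree less than
$j$. Such polynomials belong to $F_j\subset W$. So the characteristic function
of $L$, viewed as a function on $S$, belongs to
$$
W_i\subset W\subset F_{j+k}.
$$
The moment map is constant on its support. By Proposition \ref{review}(c),
$\lambda(p)\ge n-j-k>j$, as claimed.

On the other hand, again by Proposition \ref{review}(c), the support of a
non-zero function in $F_j$ contains a point with $\lambda\le j$. This point
must lie in a long block. Therefore restriction to the union of the long
blocks is injective on $F_j$, and
\begin{equation}
\sum_{S_i\ {\rm long}}\dim U_i\ \ge\ \dim F_j=h_0+\dots+h_j.
\label{long}
\end{equation}

Finally, on a long block the functions $1,\mu,\dots,\mu^j$ are linearly
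independent. They belong to $F_j$, so $\dim U_i\ge j+1$, or equivalently
$$
\dim U_i-1\ \ge\ {j\over j+1}\,\dim U_i.
$$
Together with (\ref{gain}) and (\ref{long}) this proves the theorem.
\hfill$\square$

\begin{cor}
{\rm
For all $0<m<n$ one has $h_1\le 2h_m-1$. In particular, if $h_1\le2$, then
$h_1\le h_m$ for all such $m$.
}
\label{half}
\end{cor}

{\em Proof.} For $m\le n-2$ take $j=1$ and $k=m-1$ in Theorem \ref{main}. For
$m=n-1$ use $h_{n-1}=h_1\ge1$. The last statement follows because $h_m$ is an
integer. \hfill$\square$

\begin{cor}
{\rm
If $h_{k+1}=\dots=h_{k+j}=1$ for some $j\ge1$ and $k\ge0$ with $2j+k<n$, then
$h_0=\dots=h_j=1$.
}
\end{cor}

{\em Proof.} The theorem gives $h_0+\dots+h_j\le j+1$. Each term is positive,
since $[\omega]^n\ne0$. \hfill$\square$

\begin{rem}
{\rm
These restrictions do not follow from (\ref{cho}). For $n=7$ the sequence
$$
(h_0,\dots,h_7)=(1,N,1,N,N,1,N,1)
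$$
satisfies (\ref{cho}) for every $N\ge1$, while Corollary \ref{half} excludes
it for every $N\ge2$.
}
\end{rem}

\section{Betti numbers and the cohomology ring}

We will now show that the factor $1/2$ in the lower bound for $h_m$ can only
be needed when multiplication in $H^*(M)$ is very degenerate. For $0<m<n$ put
$$
R_m=\{a\in H^2(M)\ |\ abc=0\ \ {\rm for\ all}\ \
b\in H^2(M),\ c\in H^{2m-2}(M)\}.
$$

\begin{theo}
{\rm
For all $0<m<n$ one has $h_m\ge h_1-\dim R_m$. In particular, if
$H^{2n-2}(M)$ is spanned by products of classes of degree two, then
$h_1\le h_m$ for all $0<m<n$.
}
\label{radical}
\end{theo}

{\em Proof.} Apply Proposition \ref{blocks} to $U=F_1$ and $V=F_{m-1}$, so
that $W\subset F_m$. The kernel of the restriction map
$$
F_1\to\oplus_i\,U_i/(\RR\cdot1)
$$
consists of the functions in $F_1$ which are constant on every block. Thus it
equals $F_1\cap\St(W)$, and
$$
h_m\ \ge\ \sum_i(\dim U_i-1)\ \ge\ 1+h_1-\dim(F_1\cap\St(W)).
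$$
If $f\in F_1\cap\St(W)$, then $fF_1F_{m-1}\subset F_m$. By Proposition
\ref{review}(b) this means that the image of $f$ in $F_1/F_0=H^2(M)$ lies in
$R_m$. Hence $\dim(F_1\cap\St(W))\le1+\dim R_m$, which proves the inequality.

An element of $R_m$ annihilates all products of $m$ classes of degree two, and
therefore all products of $n-1$ such classes. If the latter span
$H^{2n-2}(M)$, then $R_m=0$ by Poincar\'e duality. \hfill$\square$

\medskip
Under a somewhat stronger assumption we obtain the inequalities which Stanley
\cite{St2} proved for standard graded Cohen-Macaulay domains.

\begin{theo}
{\rm
Suppose that the ring $H^*(M)$ is generated by $H^2(M)$. Then for $j\ge1$,
$k\ge0$ and $j+k<n$,
$$
h_{k+1}+\dots+h_{k+j}\ \ge\ h_1+\dots+h_j.
$$
}
\label{stanley}
\end{theo}

{\em Proof.} By Proposition \ref{review}(b) and induction, $F_m=(F_1)^m$ for
all $m\ge1$. So $F_jF_k=F_{j+k}$ and $F_{n-1}=F_{j+k}F_{n-1-j-k}$. As a
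result,
$$
\St(F_jF_k)\subset\St(F_{n-1}).
$$
Let $g\in\St(F_{n-1})$. By Proposition \ref{review}(d), the functional
$f\mapsto\sum_pg(p)f(p)/e_p$ vanishes on the kernel of
$f\mapsto\sum_pf(p)/e_p$. It is therefore a multiple of the latter, and $g$ is
constant. Now Proposition \ref{kneser} gives
$$
\dim F_{j+k}\ \ge\ \dim F_j+\dim F_k-1,
$$
which is the required inequality. \hfill$\square$

\begin{rem}
{\rm
Neither theorem is a formal consequence of Poincar\'e duality. Stanley
\cite{St1} constructed a Poincar\'e duality algebra which is generated in its
lowest positive degree and has Hilbert function $(1,13,12,13,1)$.
}
\end{rem}

\section{Dimensions twelve and fourteen}

We conclude with the two lowest dimensions in which Tolman's question is open.
In dimension 12 it is known that $h_1\le h_2$, and the missing inequality is
$h_2\le h_3$. In dimension 14 it is known that $h_1\le h_3$, and both
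$h_1\le h_2$ and $h_2\le h_3$ are missing (cf. \cite{Cho}).

\begin{theo}
{\rm
Let $n=6$ or $n=7$. Then $h_i\le 3h_m-2$ for all $0\le i<m\le3$.
}
\end{theo}

{\em Proof.} For $i=0$ this holds because $h_m\ge1$, and for $i=1$ it follows
from Corollary \ref{half}. It remains to treat $i=2$, $m=3$.

Let $n=7$. Theorem \ref{main} with $j=k=2$ gives
$$
2h_3=h_3+h_4\ \ge\ {2\over3}\,(1+h_1+h_2),
$$
so $h_2\le3h_3-1-h_1\le3h_3-2$.

Let $n=6$. We use the sign argument of \cite{CK}. Suppose that $f\in F_2$
vanishes at all points with odd $\lambda(p)$. Since $f^2\in F_4\subset F_5$,
Proposition \ref{review}(d) gives $\sum_pf(p)^2/e_p=0$. All terms of this sum
are non-negative, so $f=0$. Thus $\dim F_2$ is at most the number of points
with odd $\lambda(p)$, that is
$$
1+h_1+h_2\ \le\ h_1+h_3+h_5=2h_1+h_3.
$$
Combining this with $h_1\le2h_3-1$ from Corollary \ref{half}, we get
$$
h_2\le h_1+h_3-1\le3h_3-2.
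$$
\hfill$\square$

\begin{rem}
{\rm
We do not know whether $h_1\le h_2$ holds in every dimension. By Corollary
\ref{half} and Theorem \ref{radical}, a counterexample would have $h_1\ge3$
and would carry a non-zero class $a\in H^2(M)$ with $abc=0$ for all
$b,c\in H^2(M)$.
}
\end{rem}

\end{document}
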